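\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\PlH}[1]{\operatorname{Pl-Holant}(\neq_2\mid #1)}
\newcommand{\mat}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\eps}{\epsilon}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}

\title{A Short Proof of the Planar Eight-Vertex Classification,\\
with a Corrected List of Tractable Cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the complexity classification of the planar
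eight-vertex model with complex weights, first stated by Cai, Fan, Shao and
Tang. Their statement needs a correction. It declares \#P-hard some isolated
settings, related to primitive eighth roots of unity, that we solve in
polynomial time. As printed it is therefore false unless
$\mathrm{FP}=\#\mathrm{P}$. We add the missing settings and prove the corrected
theorem for all parameters. The only hardness result we import is the
classification of the planar six-vertex model, which is already part of the
statement.
\end{abstract}

\section{Introduction}

Many partition functions of statistical mechanics are sums over the
orientations of a graph. In the eight-vertex model of Sutherland~\cite{Suth}
and Fan and Wu~\cite{FW}, the graph is 4-regular and every in-degree must be
even. Each of the eight allowed patterns at a vertex has a weight. The
partition function adds up the product of the vertex weights over all allowed
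orientations. Forbidding sources and sinks gives the six-vertex model.

On general graphs, the six-vertex model was classified by Cai, Fu and
Xia~\cite{CFX}, and the eight-vertex model by Cai and Fu~\cite{CF}. Planar
graphs admit more algorithms, notably Kasteleyn's~\cite{Kas} and its
holographic extensions~\cite{Val}. Cai, Fu and Shao~\cite{CFS} classified the
planar six-vertex model, and Cai, Fan, Shao and Tang~\cite{CFST} then treated
the planar eight-vertex model. Theirs is the only earlier proof we know of. It
goes through the possible positions of zero weights, enumerates bases of
lattices of multiplicative relations, locates roots of Laurent polynomials, and
iterates M\"obius transformations. It also imports five dichotomy or hardness
theorems.

We give a proof that needs none of these analyses and only one of the five
theorems, that of~\cite{CFS}. It has two main parts. When the weights are
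invariant under reversal of all arrows, a vertex is described by four
eigenvalues, and rotation acts on them as a Fourier transform. If their moduli
differ, interpolation produces a curve through the identity. The Fourier
transform of this curve can vanish in very few ways, and each way quickly gives
hardness. Without the symmetry, either all weighted disequalities can be
interpolated or only finitely many can be built. In both situations it is
enough to join a vertex to its half-turn and inspect the result.

\paragraph{The correction.}
Give weight $1$ to sources and sinks, weight $t$ to the two patterns in which
incoming and outgoing edges alternate, and weight $0$ to the rest. The main
theorem of~\cite{CFST} makes this model \#P-hard for $t=e^{\pi\ii/4}$. However,
it is a spin system on the closed curves that run straight through the
vertices. Two closed curves in the plane cross an even number of times, so
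their interaction is a power of $t^2=\ii$. The partition function is then a
Gauss sum, which is computable in polynomial time (Lemma~\ref{lem:alg}). The
gap is in Section~4.2 of~\cite{CFST}. There a root of unity $t$ is replaced by
$(t+t^5)/(2t^2)$ in order to interpolate, and this number is $0$ when $t^4=-1$.
The lemma in question is used again for three equal and three opposite pairs of
weights, where further tractable settings are lost. Up to scaling and diagonal
holographic transformations, finitely many settings are affected. At all others
we prove exactly what~\cite{CFST} asserts.

\paragraph{Earlier ideas used here.}
The algorithm on closed curves adapts the loop-space algorithm of~\cite{CFS}.
The $S_3$ symmetry in Lemma~\ref{lem:S3} is due to Cai and Liu~\cite{CL}, and
\cite{CFST} first used it to find tractable cases. Lattice interpolation comes
from~\cite{CFX,CFST}. Eigenvalue lattices are combined with asymptotic
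arguments, for planar graph homomorphisms, in~\cite{CM,CMT}. From~\cite{CFST}
we also take the eigenvalue coordinates, the gadget joining a signature to its
half-turn, and the comparison of moduli in Theorem~\ref{thm:sym}. The pinning
argument in Lemma~\ref{lem:finite} shortens one in~\cite{CF,CFST}. The group of
realizable binary signatures is an organizing tool in~\cite{Xia,HF}.

\section{Preliminaries}

We write $\ii=\sqrt{-1}$, $X=\mat{0&1\\1&0}$, $Z=\diag(1,-1)$ and
$H=\frac1{\sqrt2}\mat{1&1\\1&-1}$. The group of $n$-th roots of unity is
$\mu_n$. As usual, complex weights are taken to be algebraic. We use only that
they lie in a fixed finitely generated field with polynomial-time linear
algebra.

\subsection{Definitions and notations}

An instance of $\PlH f$ is a plane 4-regular multigraph, with the half-edges at
each vertex named $x_1,\dots,x_4$ counterclockwise. We assign bits to the
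half-edges so that the two halves of each edge differ, and sum the product of
the values of $f$ at the vertices. A signature $f$ is \emph{hard} if this
problem is \#P-hard. An eight-vertex signature vanishes on inputs of odd
weight. Its matrix, with rows $x_1x_2$ and columns $x_4x_3$, is
\[
M(f)=\begin{bmatrix}
f_{0000}&0&0&f_{0011}\\ 0&f_{0110}&f_{0101}&0\\
0&f_{1010}&f_{1001}&0\\ f_{1100}&0&0&f_{1111}\end{bmatrix}
=\begin{bmatrix}a&0&0&b\\0&c&d&0\\0&w&z&0\\y&0&0&x\end{bmatrix}.
\]
The transfer matrix $T(f)=M(f)(X\otimes X)$ has two blocks, and we identify $f$
with them:
\[
f=(A,B),\qquad A=\begin{bmatrix}b&a\\x&y\end{bmatrix},\qquad
B=\begin{bmatrix}d&c\\z&w\end{bmatrix}.
\]
Put
\[
\alpha=ax,\quad \beta=by,\quad \gamma=cz,\quad \delta=dw,\qquad
\Delta=\det A-\det B=\beta+\gamma-\alpha-\delta .
\]
A subscript, as in $\alpha_h$ or $d_h$, names the signature when necessary. The
three \emph{pairs} are $(b,y)$, $(c,z)$ and $(d,w)$, and a \emph{zero pair} is
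$(0,0)$. We say that $f$ is
\begin{itemize}
\item \emph{$\eps$-symmetric} if $(y,z,w)=\eps(b,c,d)$ for some $\eps=\pm1$;
\item \emph{zero-field} if $(x,y,z,w)=(a,b,c,d)$;
\item of \emph{crossing type} if $b=y=c=z=0$.
\end{itemize}

\subsection{Gadget construction}

We write $(p,q)$ for the binary signature with value $p$ on $01$, value $q$ on
$10$, and $0$ elsewhere. Its \emph{ratio} is $q/p$. A plain edge acts as
$(1,1)$. We use the following planar constructions.
\begin{itemize}
\item \emph{Rotation.} A quarter-turn and a half-turn of $f$ give
\[
f'=(A',B')=\left(\mat{z&a\\x&c},\mat{w&b\\y&d}\right),\qquad
f''=\left(\mat{y&a\\x&b},B^{T}\right).
\]
The quarter-turn exchanges $\beta$ and $\gamma$ and fixes $\alpha,\delta,\Delta$.
\item \emph{Connection.} Joining $g$ and $h$ along two adjacent edges gives
$gh=(A_gA_h,B_gB_h)$. Binary signatures in series multiply coordinatewise, and
reversing $(p,q)$ gives $(q,p)$.
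\item \emph{Looping.} Closing $x_3,x_4$ of $f$ with $(p,q)$ gives the binary
signature $B(p,q)^T$.
\item \emph{Modification by $t$.} Attaching $(1,t)$ to $x_j$ multiplies the
entries with $x_j=1$ by $t$. Modifying $x_1$ by $t_1$ and $x_2$ by $t_2$ gives
$(\diag(1,t_1t_2)A,\ \diag(t_2,t_1)B)$.
\end{itemize}
A signature is \emph{realizable} from $f$ if it arises by these operations and
nonzero scalings. Our main gadget connects $f$ to $f''$ after modifying $x_1$
of $f''$ by $t$:
\begin{equation}\label{eq:mirror}
f^{[t]}=\left(
\begin{bmatrix}\beta+t\alpha&(1+t)ab\\(1+t)xy&\alpha+t\beta\end{bmatrix},\
\begin{bmatrix}d^2+tc^2&dz+tcw\\dz+tcw&z^2+tw^2\end{bmatrix}\right).
\end{equation}

\subsection{Holographic transformation}

Applying $S\in\mathrm{GL}_2(\mathbb C)$ to every variable of every vertex, and
$(S^{-1})^T$ to both variables of every edge, preserves the partition
function~\cite{Val}. We call $f$ \emph{$\mathscr C$-transformable} if some $S$
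takes both $f$ and $\neq_2$ into the class $\mathscr C$. Up to scalars, a
diagonal $S$ fixes $\neq_2$ and replaces $(a,x)$ by $(a/u,xu)$, where $u\ne0$
is arbitrary. We call this a \emph{gauge}.

Every allowed orientation has as many sources as sinks. So if $\alpha=0$ we may
set $a=x=0$, which is the six-vertex model.

\subsection{Polynomial interpolation}

\begin{lemma}\label{lem:interp}
Let $g$ and $h$ be both eight-vertex signatures or both of the form $(p,q)$.
Suppose that every homogeneous polynomial vanishing at $g,g^2,g^3,\dots$
vanishes at $h$. Then $\PlH{\mathcal F,g,h}$ reduces to $\PlH{\mathcal F,g}$
for every finite set $\mathcal F$.
\end{lemma}
\begin{proof}
Take an instance with $m$ copies of $h$ and replace them all by $u$. Its value
is a linear function of the vector $v(u)$ of monomials of degree $m$ in the
entries of $u$. This vector has dimension $D=O(m^7)$. There is a linear map
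taking $v(g^k)$ to $v(g^{k+1})$ for all $k$, so $v(g),\dots,v(g^D)$ span all the
$v(g^k)$. By hypothesis $v(h)$ lies in this span. Find its coefficients by
Gaussian elimination and make $D$ oracle calls.
\end{proof}

A signature is \emph{available} from $f$ if it arises by finitely many gadget
constructions, scalings and applications of Lemma~\ref{lem:interp}. If $f$ is
not hard, then neither is any finite set of available signatures.

\begin{corollary}\label{cor:interp}
Let $T$ be the transfer matrix of an available signature.
\begin{enumerate}
\item[(a)] If $T^2$ and $T$ have equal rank, the projection onto the image of
$T$ along its kernel is available. If $T$ is invertible, $T^{-1}$ is available.
\item[(b)] Suppose $T=\diag(\lambda_0,\dots,\lambda_3)$ in some basis, with all
$\lambda_j\ne0$. Let $n\in\mathbb Z^4$ be orthogonal to the \emph{relation
lattice}
$\{k\in\mathbb Z^4:\sum k_j=0,\ \prod\lambda_j^{k_j}=1\}$. Then
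$\diag(s^{n_0},\dots,s^{n_3})$, in the same basis, is available for all
$s\neq0$.
\item[(c)] If $(1,t)$ is available and $t$ is neither $0$ nor a root of unity,
then every $(1,s)$ is available.
\end{enumerate}
\end{corollary}
\begin{proof}
For (a), define $T^k$ for all $k\in\mathbb Z$ by taking powers on the image and
zero on the kernel. A polynomial evaluated at $T^k$ is a sum of terms
$p(k)u^k$, with $p$ a polynomial and $u\ne0$. If this sum vanishes for $k\ge1$,
it vanishes for all $k$.

For (b) and (c), take a homogeneous polynomial in the diagonal entries that
vanishes at all powers. Group its monomials by their value at the given
signature. By the Vandermonde determinant, the coefficients in each group sum
to zero. Monomials in one group also agree at the target signature.
\end{proof}

\subsection{Tractable signature sets}

The class $\sP$ consists of products of unary functions, binary equalities and
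binary disequalities. The class $\sA$ consists of multiples of
$\chi\cdot\ii^{Q}$. Here $\chi$ is the indicator of an affine subspace over
$\mathbb Z_2$, and $Q$ is an integer quadratic polynomial with even cross
terms. A signature $f$ is in $\sL$ if
$e^{\pi\ii\sum_j\sigma_jx_j/4}f\in\sA$ for every $\sigma$ in its support. The
class $\sM$ consists of the matchgate signatures.

We use the following standard facts~\cite{CC,CLX14,CLX18,Val}.
\begin{itemize}
\item $\PlH f$ is in FP if $f$ is $\sP$-, $\sA$-, $\sL$- or
$\sM$-transformable.
\item A sum $\sum\chi\cdot\ii^Q$ is computable in polynomial time, and its
squared modulus is $0$ or a power of $2$.
\item Supports of nonzero signatures in $\sP\cup\sA$ are affine subspaces.
\item A matchgate signature is supported on inputs of one parity, and
complementing a variable preserves $\sM$. For binary signatures the parity
condition is sufficient. An eight-vertex signature is in $\sM$ iff $\Delta=0$.
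\end{itemize}

\begin{lemma}\label{lem:hat}
An eight-vertex signature satisfies $H^{\otimes4}f\in\sM$ iff
$(x,y,z,w)=\eps(a,b,c,d)$ for some $\eps=\pm1$ and $ad+bc=0$. Consequently, an
$\eps$-symmetric $f$ with $\alpha\ne0$ and $\alpha\delta=\beta\gamma$ is
$\sM$-transformable.
\end{lemma}
\begin{proof}
The first condition says that $H^{\otimes4}f$ is supported on one parity. If
$f$ is zero-field, then $H^{\otimes4}f$ is zero-field with parameters
\begin{equation}\label{eq:H}
\tfrac12\,(a+b+c+d,\ \ a+b-c-d,\ \ a-b+c-d,\ \ a-b-c+d),
\end{equation}
and its $\Delta$ is $-2(ad+bc)$. If $\eps=-1$, then $f=(-1)^{x_1}f_0$ with
$f_0$ zero-field, and $H^{\otimes4}f$ is $H^{\otimes4}f_0$ with $x_1$
complemented.

For the last claim, gauge so that $x=\eps a$. Then $a^2d^2=b^2c^2$, and we can
choose the sign of $a$ so that $ad=-bc$. Finally, $H$ takes $\neq_2$ to
$Z\in\sM$.
\end{proof}

\subsection{The six-vertex dichotomy and singular blocks}

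\begin{theorem}[Cai, Fu and Shao~\cite{CFS}]\label{thm:six}
Let $a=x=0$. Then $\PlH f$ is in FP under any of the following conditions, and
$f$ is hard otherwise:
\begin{enumerate}
\item $f\in\sP\cup\sA$;
\item each of the three pairs contains a zero;
\item $f\in\sM$ or $H^{\otimes4}f\in\sM$;
\item $d=w=0$, and either $\beta^2=\gamma^2$, or $y=b\,\ii^{j}$,
$c=b\sqrt{\ii}^{\,k}$ and $z=b\sqrt{\ii}^{\,l}$ for integers $j,k,l$ with
$k\equiv l\pmod 2$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:six}
Suppose $a=x=0$, $\Delta\ne0$, and $f$ is not hard.
\begin{enumerate}
\item[(a)] Some pair is a zero pair, and every pair containing a zero is a zero
pair.
\item[(b)] If $\beta\delta\ne0$, then $f$ is $\eps$-symmetric, or
$\beta=-\delta$ and $b^4=y^4=d^4=w^4$.
\item[(c)] If $f$ is zero-field, $d=0$ and $bc\ne0$, then $b^8=c^8$.
\end{enumerate}
\end{corollary}
\begin{proof}
Since $\Delta\ne0$, some pair has no zero and $f\notin\sM$. If
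$f\in\sP\cup\sA$, the support is affine and contains two complementary strings.
It is therefore closed under complement and has size $2$ or $4$. If
$H^{\otimes4}f\in\sM$, then $f$ is $\eps$-symmetric with $bc=0$. Under
condition~4, $d=w=0$ and $\beta\gamma\ne0$. This proves (a).

In (b) we have $c=z=0$. On its support, $f$ is the function $\mat{b&d\\w&y}$ of
$x_1,x_2$. Membership in $\sP$ would give $\beta=\delta$, that is, $\Delta=0$.
Membership in $\sA$ gives equal fourth powers and $\beta=\pm\delta$. In (c),
only conditions 1 and 4 are possible, and both give $b^8=c^8$.
\end{proof}

\begin{lemma}\label{lem:rank}
Suppose $f=(A,B)$ is not hard.
\begin{enumerate}
\item[(a)] If $A$ is invertible, then $B$ is zero or invertible.
\item[(b)] If $\alpha\ne0$ and $B$ is invertible, then $A$ is invertible.
\end{enumerate}
In particular, if $\alpha\Delta\neq0$ and $B\ne0$, then $A$ and $B$ are both
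invertible.
\end{lemma}
\begin{proof}
(a) Suppose $B=uv^T\ne0$. We first arrange that $\tr B\ne0$. If $\tr B=0$ but
$\tr BB^T=(u^Tu)(v^Tv)\ne0$, replace $f$ by $f^{[1]}$. If both traces vanish,
then $u$ and $v$ are multiples of the same vector $(1,t)$ with $t=\pm\ii$. A
loop realizes $(1,t)$. After modifying $x_1$ by $t$, the trace is a nonzero
multiple of $1+t^3\neq0$.

Now $(I,B/\tr B)$ is available by Corollary~\ref{cor:interp}(a). It has
$a=x=0$, $b=y=1$ and $\Delta=1$. By Corollary~\ref{cor:six}(a), the support of
$B$ is empty, the diagonal or the antidiagonal. None of these is possible for a
matrix of rank one.

(b) Suppose $\beta=\alpha\ne0$. By~\eqref{eq:mirror}, the first block of
$f^{[1]}$ is singular with both diagonal entries $2\alpha$, and the second is
invertible. So the projection $g=(P,I)$ is available, where $P$ is singular
with both diagonal entries $\frac12$. Then
$g'g'=\left(\frac14I,\mat{5/4&1\\1&5/4}\right)$ has $a=x=0$, $\Delta\ne0$ and
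no zero pair. This contradicts Corollary~\ref{cor:six}(a).
\end{proof}

\section{Main Theorem and Proof Outline}

\begin{theorem}\label{thm:main}
Let $f$ be an eight-vertex signature. If $ax=0$, then $\PlH f$ is equivalent to
the six-vertex problem obtained by setting $a=x=0$, which
Theorem~\ref{thm:six} classifies. If $ax\neq0$, then $\PlH f$ is in FP under
any of the following conditions, and is \#P-hard otherwise:
\begin{enumerate}
\item $f$ is $\sP$-transformable;
\item $f$ is $\sA$-transformable;
\item $f$ is $\sL$-transformable;
\item $f$ is $\sM$-transformable;
\item $f$ is $\eps$-symmetric, $\delta=\alpha$, $\beta=\gamma$ and
$\beta^2+6\alpha\beta+\alpha^2=0$;
\item $b=y=c=z=0$, $\delta^2=-\alpha^2$ and $d^4=w^4$.
\end{enumerate}
\end{theorem}

For $\eps=1$, condition~5 reads
\[
d=w=\pm\sqrt{ax},\qquad b=y=\ii\tan(k\pi/8)\sqrt{ax}\ \ (k\text{ odd}),\qquad
c=z=\pm b .
\]
The theorem stated in~\cite{CFST} has conditions 1--4 and only the subcase
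$\eps=1$, $c=-b$ of condition~5. Appendix~\ref{app} verifies that its list is
incomplete.

For hardness, we assume that $\alpha\ne0$ and that $f$ is not hard, and we show
that one of the conditions holds. There are three cases.

\smallskip\noindent\textbf{Case I:} $f$ has at least two zero pairs. Connecting
$f$ to itself gives a six-vertex signature (Section~\ref{sec:I}).

\smallskip\noindent\textbf{Case II:} $f$ is $\eps$-symmetric. We study its
eigenvalues under products and Fourier transforms (Section~\ref{sec:II}).

\smallskip\noindent\textbf{Case III:} neither holds. We study the binary
signatures realizable from $f$ (Section~\ref{sec:III}).

\section{Case I: At Least Two Zero Pairs}\label{sec:I}

\subsection{The pairs $(b,y)$ and $(c,z)$ are zero pairs}

For $t\ne0$, let $f_t$ have $a=x=1$ and $d=w=t$. Let $g_t$ have $b=y=1$ and
$c=z=t$. All other entries are zero. The support of $f_t$ is
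$\{x_1=x_3,\ x_2=x_4\}$, and that of $g_t$ is $\{x_1\ne x_3,\ x_2\ne x_4\}$.
Both equal $t^{x_1\oplus x_2}$ on their supports.

Passing from $x_1$ to $x_3$ and from $x_2$ to $x_4$ at each vertex splits a
plane instance into closed \emph{curves}. Two distinct curves cross an even
number of times. A curve visits each of its self-crossings twice, so every
curve has an even number of edges.

\begin{lemma}\label{lem:alg}
Let $t^8=1$. Consider plane instances in which every vertex carries $f_t$ or
$g_t$. Let every edge carry a multiple of an invertible diagonal or
antidiagonal matrix whose nonzero entries lie in $\mu_4$. The partition
function of such instances is computable in polynomial time.
\end{lemma}
\begin{proof}
One bit on a curve $C$ determines all the others. If some curve has no
consistent assignment, the answer is $0$. Otherwise each curve has two
complementary assignments, which we index by a bit $s_C$.

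Where $C$ crosses $C'$, the bit $x_1\oplus x_2$ equals $s_C\oplus s_{C'}$ or its
complement. So the vertex contributes a constant times
$t^{\pm(s_C\oplus s_{C'})}$. For $C=C'$ this is constant. For $C\ne C'$ there is
an even number of such factors. Their product is a constant times a power of
$\ii^{s_C\oplus s_{C'}}=\ii^{s_C+s_{C'}-2s_Cs_{C'}}$. An edge of $C$ contributes
a constant times a power of $\ii^{s_C}$. The total is a constant times a sum
$\sum\ii^Q$ of the kind defining $\sA$.
\end{proof}

\begin{lemma}\label{lem:cross}
Suppose $f$ is of crossing type, $\alpha\ne0$, and $f$ is not hard. Then
$d=w=0$, or $\delta^2=\alpha^2$, or $f$ satisfies condition~6. In particular,
$\delta=0$ or $\delta^4=\alpha^4$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:rank}(a) we may assume $\delta\neq0$. Assume also
$\delta^2\ne\alpha^2$, and apply Corollary~\ref{cor:six}(b) to
$ff=(\alpha I,\diag(d^2,w^2))$. One outcome is $\delta^2=-\alpha^2$ and
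$d^8=\alpha^4$. Then $d^8=d^4w^4$, and condition~6 holds.

The other outcome is $d^2=w^2$, and it remains to show $\delta^4=\alpha^4$. If
$d=-w$, a loop realizes $(1,-1)$, and modifying $x_1$ by $-1$ negates $x$ and
$w$. So we may assume $d=w$. After a gauge and a scaling, $f=f_t$ with
$t^2=\delta/\alpha$. Its inverse $f_{1/t}$ is available by
Corollary~\ref{cor:interp}(a).

Take any instance for $g_t$. Each curve has two consistent assignments. Since
curves have even length, the same is true for the support of $f_t$. Index the
assignments by bits $s_C$ in both models. At each vertex, the two values of
$x_1\oplus x_2$ either always agree or always differ. Put $f_t$ at the vertex
in the first case, and $tf_{1/t}=t^{1\oplus x_1\oplus x_2}$ in the second. This
preserves the partition function, so $g_t$ is not hard.
Corollary~\ref{cor:six}(c) gives $t^8=1$.
\end{proof}

\subsection{The pair $(d,w)$ and one other pair are zero pairs}

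After a rotation we may assume $b=y=d=w=0$. The subcase $c=\pm z$ belongs to
Case~II.

\begin{lemma}\label{lem:turn}
Suppose $b=y=d=w=0$, $\alpha\Delta\ne0$, $c\ne\pm z$, and $f$ is not hard. Then
$f$ is $\sA$-transformable.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:rank}, $\gamma\ne0$. A loop realizes $(1,t)$ with
$t=z/c\ne0,\pm1$.

Let $g$ be an available signature with the same support as $f$, and put
$\rho_g=\gamma_g/\alpha_g$. Modify $x_1$ of $gg=(\alpha_gI,\gamma_gI)$ by $t$.
The result is not $\eps$-symmetric, so Corollary~\ref{cor:six}(b) gives
$\rho_g^4=1$. This also holds if the result has $\Delta=0$, since then
$\rho_g^2=1$.

In particular $\rho=\rho_f\in\{-1,\pm\ii\}$, because $\rho=1$ means $\Delta=0$.
For $s\in\{1,t,t^2\}$ with $s\ne-1$, let $g$ be the quarter-turn of
$(f')^{[s]}$. By~\eqref{eq:mirror},
\[
\rho_g=\frac{(\rho+s)(1+s\rho)}{\rho(1+s)^2},
\]
and $g$ has the same support as $f$ whenever this number is nonzero. If
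$\rho=\pm\ii$, then $s=1$ gives $\rho_g=\frac12$, which is impossible. So
$\rho=-1$ and $\rho_g=\bigl(\frac{1-s}{1+s}\bigr)^2$. Taking $s=t$ shows that
$t$ is purely imaginary. If $t^2\ne-1$, then $s=t^2<0$ gives $|\rho_g|>1$.
Hence $t=\pm\ii$.

Now gauge so that $a=c$. On its support $\{x_1=x_4,\ x_2=x_3\}$, the signature
equals $c\,t^{x_1}(-1)^{x_1x_2}$, which is in $\sA$.
\end{proof}

\section{Case II: Symmetric Condition}\label{sec:II}

The transfer matrices of all zero-field signatures are diagonal in one basis.
We identify a zero-field signature with its vector of eigenvalues
\[
\lambda=(\lambda_0,\lambda_1,\lambda_2,\lambda_3)=(d+c,\ d-c,\ b+a,\ b-a).
\]
Connection is the coordinatewise product. A quarter-turn exchanges $b$ and $c$,
so it takes $\lambda$ to its Fourier transform
\[
\widehat\lambda=\tfrac12(\lambda_0+\lambda_1+\lambda_2+\lambda_3,\
\lambda_0+\lambda_1-\lambda_2-\lambda_3,\
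\lambda_0-\lambda_1+\lambda_2-\lambda_3,\
\lambda_0-\lambda_1-\lambda_2+\lambda_3).
\]
The following three forms are unchanged by $\lambda\mapsto\widehat\lambda$:
\begin{align*}
Q_1&=\lambda_0\lambda_1-\lambda_2\lambda_3=-\Delta,\\
Q_2&=\lambda_0\lambda_2-\lambda_1\lambda_3=2(bc+ad),\\
Q_3&=\lambda_0\lambda_3-\lambda_1\lambda_2=2(bc-ad).
\end{align*}
Permuting the indices $1,2,3$ commutes with products and with the Fourier
transform, and it permutes the $Q_j$.

\subsection{The checkerboard transformation}

By a \emph{Pauli matrix} we mean a nonzero multiple of $I$, $X$, $Z$ or $XZ$.

\begin{lemma}[cf.~\cite{CL}]\label{lem:S3}
Permuting $\lambda_1,\lambda_2,\lambda_3$ does not change the partition function
of a plane instance. If the edges carry arbitrary Pauli matrices in place of
$\neq_2$, the same holds after these are replaced by other, efficiently
computable, Pauli matrices.
\end{lemma}
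\begin{proof}
The gauge given by $\diag(1,\ii)$ negates $a$ and $x$, so it exchanges
$\lambda_2$ and $\lambda_3$.

Next, 2-color the faces and direct each edge so that black is on its left.
Incoming and outgoing edges then alternate around each vertex. Complement the
variable at the tail of every edge. This turns $\neq_2$ into equality. At a
vertex it complements either $x_1,x_3$ or $x_2,x_4$, and both choices send
$(a,b,c,d)$ to $(d,c,b,a)$. Now apply $H$, which preserves equality and acts
by~\eqref{eq:H}. Then complement the tails again, which restores $\neq_2$. The
composite sends $(a,b,c,d)$ to
\[
\tfrac12\,(a-b-c+d,\ \ -a+b-c+d,\ \ -a-b+c+d,\ \ a+b+c+d),
\]
which exchanges $\lambda_1$ and $\lambda_2$. The two exchanges generate $S_3$.
Every step takes Pauli matrices on edges to Pauli matrices.
\end{proof}

Call $\lambda$ a \emph{crossing vector with parameter $t\ne0$} if it is a
nonzero multiple of a permutation of $(t,t,1,-1)$. Permuting the last three
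coordinates of such a vector gives a multiple of $f_t$ or of $g_{1/t}$, up to
the sign of $t$.

\begin{lemma}\label{lem:obst}
Suppose $\lambda$ is not hard.
\begin{enumerate}
\item[(a)] $\lambda$ does not have exactly one zero coordinate.
\item[(b)] If $\lambda$ is a crossing vector with parameter $t$, then $t^8=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Use Lemma~\ref{lem:S3}. In (a) we may assume that the zero is $\lambda_0$ or
$\lambda_1$. Then $A$ is invertible and $B$ has rank one, contrary to
Lemma~\ref{lem:rank}(a). Part (b) follows from Lemma~\ref{lem:cross} and
Corollary~\ref{cor:six}(c).
\end{proof}

\subsection{The eigenvalues have equal moduli}

\begin{lemma}\label{lem:moduli}
Suppose $\lambda$ is not hard and $Q_1Q_2Q_3\ne0$. Then the four coordinates of
$\lambda$ have equal moduli, and so do those of $\widehat\lambda$.
\end{lemma}
\begin{proof}
Two zero coordinates force two of the $Q_j$ to vanish. So by
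Lemma~\ref{lem:obst}(a), if $\nu$ is available and at most one $Q_j(\nu)$ is
zero, then $\nu$ and $\widehat\nu$ have no zero coordinate. This applies to
$\lambda$. Steps 1 and 2 below hold equally after any permutation of the
indices $1,2,3$.

\smallskip\noindent\emph{Step 1: the vectors $(s,s,1,1)$, $s\ne0$, are not all
available.} Otherwise $\nu=(s\lambda_0,s\lambda_1,\lambda_2,\lambda_3)$ is
available, and $Q_j(\nu)=sQ_j(\lambda)\ne0$ for $j=2,3$. So the coordinates of
$2\widehat\nu$, namely
\[
s(\lambda_0+\lambda_1)\pm(\lambda_2+\lambda_3)\quad\text{and}\quad
s(\lambda_0-\lambda_1)\pm(\lambda_2-\lambda_3),
\]
are nonzero for every $s\ne0$. Hence
$(\lambda_0+\lambda_1)(\lambda_2+\lambda_3)
=(\lambda_0-\lambda_1)(\lambda_2-\lambda_3)=0$. Thus $\lambda$ has the form
$(u,u,v,-v)$ or $(u,-u,v,v)$. As $s$ varies, $\nu$ is a crossing vector with an
arbitrary parameter. This contradicts Lemma~\ref{lem:obst}(b).

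\smallskip\noindent\emph{Step 2: the vectors $(s,s^{-1},1,1)$, $s\ne0$, are not
all available.} Otherwise
$\nu=(s\lambda_0,s^{-1}\lambda_1,\lambda_2,\lambda_3)$ is available, and
$Q_1(\widehat\nu)=Q_1(\lambda)\ne0$. Since $\lambda_0\lambda_1\ne0$, we can
choose $s\ne0$ with $\widehat\nu_0=0$. A second coordinate of $\widehat\nu$
must then vanish. It is $\widehat\nu_1$, because $Q_1(\widehat\nu)\ne0$.
Therefore $\lambda_2+\lambda_3=\widehat\nu_0-\widehat\nu_1=0$. Choosing instead
$s$ with $\widehat\nu_2=0$ forces $\widehat\nu_3=0$, and so
$\lambda_2-\lambda_3=0$. Hence $\lambda_2=0$, a contradiction.

\smallskip\noindent\emph{Step 3.} Suppose the moduli in $\lambda$, or in
$\widehat\lambda$, are not all equal. The relation lattice of that vector has
rank at most $2$, since rank $3$ would make all ratios of coordinates roots of
unity. By Corollary~\ref{cor:interp}(b), there is a nonconstant
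$n\in\mathbb Z^4$ such that $\nu(s)=(s^{n_0},\dots,s^{n_3})$ is available for
all $s\ne0$.

The numbers $\widehat n_1,\widehat n_2,\widehat n_3$ are not all zero. If two
of them vanish, say $\widehat n_2=\widehat n_3=0$, then $n_0=n_1\ne n_2=n_3$,
contrary to Step~1. So at most one vanishes.

Let $e_j$ be the order of vanishing of $\widehat\nu_j(s)$ at $s=1$. We have
$\widehat\nu(1)=(2,0,0,0)$, and the derivative there is $\widehat n$. If none of
$\widehat n_1,\widehat n_2,\widehat n_3$ vanishes, then $e=(0,1,1,1)$. If, say,
$\widehat n_1=0$, then
\[
2\widehat\nu_1(s)=s^{-n_0}(s^{n_0}-s^{n_2})(s^{n_0}-s^{n_3}),\qquad
n_0-n_2=\widehat n_3\ne0,\quad n_0-n_3=\widehat n_2\ne0,
\]
so $e=(0,2,1,1)$.

For a large prime $p$, the rational number $\widehat\nu_j(1+p)$ has $p$-adic
valuation exactly $e_j$. Hence $e$ is orthogonal to the relation lattice of
$\widehat\nu(1+p)$. By Corollary~\ref{cor:interp}(b), all the vectors
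$(s^{e_0},\dots,s^{e_3})$ are available. For $e=(0,2,1,1)$ this contradicts
Step~2. For $e=(0,1,1,1)$ we obtain $(-3,1,1,1)$ up to a scalar. Its Fourier
transform $(0,-2,-2,-2)$ contradicts Lemma~\ref{lem:obst}(a).
\end{proof}

\subsection{Dichotomy for three equal or opposite pairs}

We need one computation. If $a=1$, $d=\pm1$, $c=\pm b$ and $b\neq\pm1$, then
$\lambda$ is a crossing vector with parameter $t$ or $-1/t$, where
\begin{equation}\label{eq:t}
t=\frac{1+b}{1-b},\qquad\text{and}\qquad t^4=-1\iff b^4+6b^2+1=0 .
\end{equation}

\begin{theorem}\label{thm:sym}
Suppose $f$ is $\eps$-symmetric, $\alpha\ne0$, and $f$ is not hard. Then
$\Delta=0$, or $\alpha\delta=\beta\gamma$, or $f$ is of crossing type, or $f$
satisfies condition~5.
\end{theorem}
\begin{proof}
Suppose first that $\eps=-1$ and $(b,c,d)\ne(0,0,0)$. Plain loops on $f$, $f''$
and $f'$ give $(1,-1)$ multiplied by $d+c$, $d-c$ and $b-d$. These are not all
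zero, so we can modify $x_1$ by $-1$. This makes $\eps=1$ and negates
$\alpha,\beta,\gamma,\delta$, which does not affect the conclusion.

After a gauge and a scaling, $f$ is therefore zero-field with $a=1$. Since
$Q_1=-\Delta$ and $Q_2Q_3=4(\beta\gamma-\alpha\delta)$, we may assume
$Q_1Q_2Q_3\ne0$. Lemma~\ref{lem:moduli} gives
\[
|d\pm c|=|b\pm1|\qquad\text{and}\qquad|d\pm b|=|c\pm1|
\]
for all choices of signs. Thus $b$, $c$, $d\bar b$ and $d\bar c$ have real part
zero. Also $|c|^2+|d|^2=|b|^2+1$ and $|b|^2+|d|^2=|c|^2+1$, so $|d|=1$ and
$|b|=|c|$.

If $b=c=0$, then $f$ is of crossing type. Otherwise $d$ is real, so $d=\pm1$
and $c=\pm b$. By Lemma~\ref{lem:obst}(b), the number $t$ in~\eqref{eq:t}
satisfies $t^8=1$. If $t^4=1$, then $b=\pm\ii$ and $\alpha\delta=\beta\gamma$.
If $t^4=-1$, then condition~5 holds.
\end{proof}

\section{Case III: Asymmetric Condition}\label{sec:III}

Throughout this section, $f$ is not hard, $\alpha\Delta\ne0$, $f$ is not
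$\eps$-symmetric, and $f$ has at most one zero pair. Then $B,B'\ne0$, so
$A,B,A',B'$ are invertible by Lemma~\ref{lem:rank}.

Let $U\subseteq\mathbb C\cup\{\infty\}$ be the set of ratios of the nonzero
binary signatures realizable from $f$, including the ratio $1$. It is closed
under inversion, and $\Gamma=U\setminus\{0,\infty\}$ is a multiplicative group.

\begin{lemma}\label{lem:U}
$U\not\subseteq\{1,-1\}$.
\end{lemma}
\begin{proof}
Suppose otherwise. If $U=\{1\}$, then $B$ has equal row sums and equal column
sums, so $XBX=B$. If $U=\{1,-1\}$, then $B$ permutes the two eigenlines of $X$,
so $XBX=\pm B$. In both cases $(z,w)=\eps(c,d)$ for some sign $\eps$. Likewise
$(y,w)=\eps'(b,d)$.

Since $f$ is not $\eps$-symmetric, $\eps\ne\eps'$. Hence $d=w=0$ and
$bz=-cy\ne0$. For $h=ff'$ we find
\[
(b_h,y_h,d_h,w_h)=(\alpha+bz,\ \alpha+cy,\ cy,\ bz).
\]
A plain loop on $h'$ gives $(w_h+b_h,\ y_h+d_h)=(\alpha-2cy,\ \alpha+2cy)$. Its
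ratio is not $\pm1$, a contradiction.
\end{proof}

Call $g$ \emph{regular} if $\alpha_g\Delta_g\ne0$ and $(d_g,w_g)\ne(0,0)$. If
$g$ is available and regular, then both blocks of $g$ and of $g'$ are
invertible, by Lemma~\ref{lem:rank}. In the next two proofs, letters without
subscripts refer to $g$.

\subsection{Infinitely many binary signatures}

\begin{lemma}\label{lem:infinite}
If $U$ is infinite, then every available regular $g$ is of crossing type.
\end{lemma}
\begin{proof}
The set $\Gamma$ lies in the field generated by the entries of $f$, which
contains only finitely many roots of unity. So by
Corollary~\ref{cor:interp}(c), every modification is available.

Connect $g$ to $g''$ after modifying $x_1,x_2$ of $g''$ by $-1/s$ and $s$. This
gives
\[
h=\bigl((\det A)Z,\ C\bigr),\qquad
C=\begin{bmatrix}sd^2-c^2/s&sdz-cw/s\\sdz-cw/s&sz^2-w^2/s\end{bmatrix}.
\]
For all but finitely many $s$, the diagonal entries of $C$ are nonzero. Then
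$h$ is a six-vertex signature with $\beta_h\delta_h\ne0$. Modifying its $x_1$ by
$2$ doubles $\Delta_h$ and makes the entries $b$ and $y$ differ in modulus. So
Corollary~\ref{cor:six}(b) forces $\Delta_h=0$, that is,
$(\det A)^2=(\det B)^2$.

As $\Delta\ne0$, we get $\det B=-\det A$, or $\delta-\gamma=\alpha-\beta$. The
same argument for $g'$ gives $\delta-\beta=\alpha-\gamma$. Adding, we find that
\begin{equation}\label{eq:da}
\delta=\alpha\quad\text{for every available regular signature.}
\end{equation}

In particular $dw\neq0$. Suppose $(c,z)\ne(0,0)$. Then we can fix $s$ so that
$C$ has no zero entry. Connect $g$ to $h$ after modifying $x_1,x_2$ of $h$ by
$1/r$ and $r$. The result is
\[
k=\bigl((\det A)AZ,\ B\diag(r,1/r)\,C\bigr).
\]
Both $\alpha_k=-(\det A)^2\alpha$ and $\Delta_k=-(\det A)^2\Delta$ are nonzero
and independent of $r$. But
\[
\delta_k=(r\,dC_{11}+cC_{21}/r)(r\,zC_{12}+wC_{22}/r)
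\]
is a nonconstant function of $r$. Choosing $r$ with
$\delta_k\notin\{0,\alpha_k\}$ contradicts~\eqref{eq:da}. So $c=z=0$, and by
rotation $b=y=0$.
\end{proof}

\subsection{Finitely many binary signatures}

\begin{lemma}\label{lem:finite}
If $U$ is finite, then every realizable regular $g$ either is of crossing type,
or is $\sA$-transformable and has all eight weights nonzero.
\end{lemma}
\begin{proof}
Suppose first that $0\notin U$. By Lemma~\ref{lem:U}, $U=\mu_n$ with $n\ge3$.
Through looping, $B$ acts on ratios as a M\"obius transformation that permutes
$\mu_n$. Such a map preserves the unit circle, so it preserves or reverses the
cyclic order of $\mu_n$. It thus agrees with a map $t\mapsto\omega t^{\pm1}$ on
at least three points, and hence everywhere. So $B$ is diagonal or
antidiagonal, and it is diagonal because $(d,w)\ne(0,0)$. The same holds for
$B'$, so $g$ is of crossing type.

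Now let $0\in U$. For any realizable $h$, looping with $(1,0)$ and $(0,1)$
realizes the rows and columns of $B_h$ and $B'_h$. So two nonzero entries in a
common row or column have their ratio in $\Gamma$. In particular,
\begin{equation}\label{eq:pin}
d_h\ne0\ \Longrightarrow\ b_h,y_h,c_h,z_h\in\Gamma d_h\cup\{0\}.
\end{equation}

Suppose $g$ is not of crossing type, and rotate so that $(c,z)\ne(0,0)$. Then
$B$ has at least three nonzero entries, all of the same modulus. Let $(p,q)$ be
a row with no zero, and let $(p_1,q_1)$ be the other row. For $t\in\Gamma$,
looping with $(1,tp/q)$ gives the two values
\[
p(1+t)\qquad\text{and}\qquad p_1+tq_1p/q .
\]
At $t=1$ the second value must have modulus $0$ or $2|p|$. Hence $p_1q_1\ne0$
and $q_1p/q=\pm p_1$. The sign is negative because $B$ is invertible, so
$\delta=-\gamma\neq0$. The two values are now $p(1+t)$ and $p_1(1-t)$. Thus
each $t\in\Gamma$ is $\pm1$ or satisfies $|1+t|=|1-t|$, which shows
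$\Gamma\subseteq\mu_4$. The same argument for $B'$ shows that $b=y=0$ or
$\beta=-\delta$.

Scale so that $d=1$. All nonzero entries among $b,y,c,z,w$ then lie in
$\Gamma$. We use~\eqref{eq:mirror} and~\eqref{eq:pin} twice. For $h=g^{[0]}$ we
have $d_h=1$ and $y_h=\alpha$, so $|\alpha|=1$. For $h=g^{[c^2]}$ we have
$d_h=2$ and $y_h=\alpha+c^2\beta$, so $|\alpha+c^2\beta|\in\{0,2\}$. Since
$c^2=\pm1$ and $|\beta|\in\{0,1\}$, this forces $\beta=\pm\alpha$. As $A$ is
invertible, $\beta=-\alpha$. Altogether
\[
\alpha=\delta=-\beta=-\gamma,\qquad b,c,w\in\mu_4 .
\]
Gauge so that $a=bc$. Then $x=w/(bc)$, $y=-w/b$ and $z=-w/c$. On inputs of even
weight,
\[
g=bc\,\Bigl(\frac{-w}{bc^2}\Bigr)^{x_1}(bc)^{-x_2}\,c^{-x_3}\,
(c^2)^{x_1x_2+x_2x_3}\,(-c^2)^{x_1x_3}.
\]
This is in $\sA$, since $c^2=\pm1$.
\end{proof}

\subsection{Dichotomy for the asymmetric case}

\begin{theorem}\label{thm:asym}
Under the assumptions of this section, $f$ is $\sA$-transformable.
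\end{theorem}
\begin{proof}
If $(d,w)\ne(0,0)$, then $f$ is regular and not of crossing type, and
Lemmas~\ref{lem:infinite} and~\ref{lem:finite} give the result.

Suppose $d=w=0$. Then $\beta\gamma\ne0$, and $h=f^{[1]}$ has
\[
\alpha_h=4\alpha\beta,\qquad b_h=y_h=\alpha+\beta,\qquad B_h=\diag(c^2,z^2),
\qquad\Delta_h=(\alpha-\beta)^2-\gamma^2 .
\]
If $\Delta_h=0$, then $\beta=\alpha+\gamma$, because $\Delta\ne0$. Otherwise $h$
is regular and has a zero weight, so the two lemmas show that it is of crossing
type. Then $\beta=-\alpha$, and Lemma~\ref{lem:cross} gives
$|\gamma|^2=|\delta_h|=|\alpha_h|=4|\alpha|^2$. Thus
\[
\beta=\alpha+\gamma,\qquad\text{or}\qquad
\beta=-\alpha\ \text{ and }\ |\gamma|=2|\alpha| .
\]
Starting from $f'$ gives the same alternative with $\beta$ and $\gamma$
exchanged. Each of the four combinations contradicts $\alpha\beta\gamma\ne0$.
\end{proof}

\section{Proof of Main Theorem}

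If $ax=0$, we may set $a=x=0$ because sources and sinks are equinumerous. So
let $\alpha\ne0$.

\paragraph{Tractability.}
Conditions 1--4 are the known tractable classes.

Under condition~6, write $w=\ii^kd$ and gauge so that $x=\ii^ka$. Then
$f=a\,\ii^{kx_1}f_t$ with $t=d/a$, and $t^8=(\delta/\alpha)^4=1$. Move each
factor $\ii^{kx_1}$ onto its edge and apply Lemma~\ref{lem:alg}.

Under condition~5, gauge and scale so that $a=1$ and $x=\eps$. Then
$f=\eps^{x_1}f_0$, where $f_0$ is zero-field with $d=\pm1$, $c=\pm b$ and
$b^4+6b^2+1=0$. Move each factor $\eps^{x_1}$ onto its edge, so that all edges
carry Pauli matrices. By~\eqref{eq:t}, $f_0$ is a crossing vector whose
parameter is an eighth root of unity. Lemma~\ref{lem:S3} turns it into a
multiple of $f_t$ or $g_t$ with $t^8=1$, and Lemma~\ref{lem:alg} applies.

\paragraph{Hardness.}
Suppose $f$ is not hard. If $\Delta=0$, then $f\in\sM$, so assume $\Delta\ne0$.

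If $f$ is of crossing type, Lemma~\ref{lem:cross} leaves condition~6, or
$d=w=0$, or $\delta=\alpha$. (The value $\delta=-\alpha$ gives $\Delta=0$.) In
the last two cases $f\in\sP$. Assume now that $f$ is not of crossing type.

If $f$ is $\eps$-symmetric, Theorem~\ref{thm:sym} and Lemma~\ref{lem:hat} give
condition~4 or~5. If it is not, then $f$ is $\sA$-transformable. This follows
from Lemma~\ref{lem:turn} when $f$ has two zero pairs, and from
Theorem~\ref{thm:asym} when it has at most one. \qed

\appendix
\section{The Correction Is Necessary}\label{app}

Let $\zeta=e^{\pi\ii/4}$. The signature $f_\zeta$ is tractable on planar graphs
by Lemma~\ref{lem:alg}. It has $b=0$, so it is outside the fifth case
of~\cite{CFST}. By the next proposition it is outside the other four as well.
The theorem as stated there would therefore imply $\mathrm{FP}=\#\mathrm P$.

\begin{proposition}
The signature $f_\zeta$ is not $\sP$-, $\sA$-, $\sL$- or $\sM$-transformable.
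\end{proposition}
\begin{proof}
\emph{The class $\sP$.} Split the variables into two nonempty parts and view a
signature as a matrix. Its rank is a holographic invariant. A signature in
$\sP$ either factors across some split or is supported on two complementary
strings. So either some split has rank at most $1$, or all splits have rank at
most $2$. For $f_\zeta$ every split has rank at least $2$, and $M(f_\zeta)$ has
rank $4$.

\emph{The classes $\sA$ and $\sL$.} Suppose $f_\zeta$ and $\neq_2$ transform
into one of them. Then the nonzero values of all three-vertex instances, planar
or not, have squared moduli that differ by powers of $2$. For $\sA$ this is the
standard fact about $\sum\chi\cdot\ii^Q$. For $\sL$, fix an assignment $\sigma$
of nonzero weight. For each variable $x_e$, multiply the two signatures that
contain it by $\zeta^{\sigma_ex_e}$, and compensate by a factor
$\ii^{-\sigma_ex_e}$. This reduces the claim to $\sA$.

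Now three disjoint vertices, each with loops $x_1x_2$ and $x_3x_4$, have value
$(2\zeta)^3$, of squared modulus $64$. On the other hand, arrange three
vertices cyclically and join $x_2,x_4$ of each to $x_1,x_3$ of the next. The
value is $\tr\mat{\zeta&1\\1&\zeta}^3=2\zeta(\ii+3)$, of squared modulus $40$.
The ratio $64/40$ is not a power of $2$.

\emph{The class $\sM$.} A holographic transformation conjugates the transfer
matrix. If the vertex and edge signatures are matchgates, this matrix either
has two diagonal blocks of equal determinant, or is block antidiagonal. In the
first case its eigenvalues form two pairs with equal products. In the second,
its spectrum is invariant under negation. The spectrum $(\zeta,\zeta,1,-1)$ of
$T(f_\zeta)$ has neither property.
\end{proof}

\end{document}
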